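\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\cT}{\mathcal{T}}
\newcommand{\Grd}{\mathbf{Gr}_d}
\newcommand{\Gd}{\mathbf{Graph}_d}
\newcommand{\urd}{U^{r,d}}
\newcommand{\bphi}{\bar{\phi}}

\def\proof{\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}

\title{A greedy construction of large girth graphs\\ with a given local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Elek's theorem that every involution-invariant
probability measure on rooted trees of degree at most $d$ is a local limit of
finite graphs of degree at most $d$. The graphs are built by one greedy rule:
join two compatible half-edges whenever this closes no short cycle.
\end{abstract}

\section{Introduction}
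Fix $d\geq 2$. We write $\Gd$ for the finite simple graphs with all degrees at
most $d$, and $\Grd$ for the space of connected countable rooted graphs with
the same degree bound, taken up to isomorphism. The ball $B_r(x)$ is the
subgraph spanned by the vertices at distance at most $r$ from $x$, rooted at
$x$. It has fewer than $d^{r+1}$ vertices, so the set $\urd$ of isomorphism
classes of $r$-balls is finite. Isomorphisms of rooted graphs always preserve
the root.

For $\alpha\in\urd$ and $G\in\Gd$, let $p_G(\alpha)$ be the proportion of
vertices $x$ of $G$ with $B_r(x)\cong\alpha$. For a Borel probability measure
$\mu$ on $\Grd$, let $p_\mu(\alpha)$ be the probability that the $r$-ball
around the root is isomorphic to $\alpha$. The measure $\mu$ is the
{\bf local limit} of $\{G_n\}_{n=1}^\infty\subset\Gd$ if $|V(G_n)|\to\infty$
and $p_{G_n}(\alpha)\to p_\mu(\alpha)$ for all $r$ and all $\alpha\in\urd$
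(see \cite{BS}). Every local limit is {\bf involution-invariant}
\cite{AS},\cite{AL}; the definition is recalled in Section \ref{invol}.
Bollob\'as and Riordan \cite{BR} asked about the converse for trees, and Elek
\cite{Ele} proved it for bounded degrees. We reprove his theorem in the
following form.

\begin{theorem}\label{main}
Let $\mu$ be an involution-invariant probability measure on $\Grd$ that is
concentrated on trees. Then $\mu$ is the local limit of a sequence
$\{G_n\}_{n=1}^\infty\subset\Gd$. One can take $|V(G_n)|=n$, with the girth of
$G_n$ tending to infinity.
\end{theorem}

Several proofs are known. Elek, following an idea of Bowen \cite{Bow}, glues
randomly labeled balls according to a rational solution of a linear system.
Elek and Lippner \cite{EL} generate the trees by involutions, solve a similar
system, and estimate the number of short cycles of a random gluing. Benjamini,
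Lyons and Schramm \cite{BLS} reduce the statement to Bowen's theorem by means
of an invariant percolation. Bordenave and Caputo \cite{BC} deduce it from
their analysis of a colored configuration model.

The direct constructions among these first adjust the frequencies of the balls
so that the gluing conditions hold exactly, and then need a separate device to
control short cycles. Our point is that both steps can be dropped. We round the
frequencies arbitrarily and glue greedily, never closing a short cycle. When
the process gets stuck, only a bounded number of half-edges are left. The proof
uses no labels, no linear system to be solved, no random graphs and no
coverings, and it relies on no outside result.

The ingredients have the following sources. Gluing balls along matching edges
goes back to \cite{Bow} and \cite{Ele}. The edge types of Section \ref{invol}
are those of \cite{BC}, and Lemma \ref{balls} is a version, allowing unpaired
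half-edges, of the reconstruction argument in \cite{BC} and in the work of
Bordenave and Coste \cite{BCo}. Adding edges until the girth forbids it is the
classical method of Erd\H{o}s and Sachs \cite{ES}. The closest argument to
Lemma \ref{free} that we know is due to Fichtenberger, Peng and Sohler
\cite{FPS}, who shrink a given finite graph of large girth by rewiring distant
edges with matching neighborhoods for as long as possible.

\section{Involution invariance}\label{invol}
A probability measure $\mu$ on $\Grd$ is involution-invariant if
$$\int\sum_{y\sim o}f(G,o,y)\,d\mu(G,o)=\int\sum_{y\sim o}f(G,y,o)\,d\mu(G,o)$$
for every non-negative Borel function $f$ of the isomorphism class of a graph
with a distinguished directed edge. Equivalently, the measure on directed edges
induced by $\mu$ is preserved when the edge is reversed.

Fix $r\geq 1$. Let $\cT$ be the set of trees in $\urd$ and let $t=|\cT|$.
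For an edge $xy$ of a graph, $B_k(x\setminus y)$ denotes the $k$-ball around
$x$ after the edge $xy$ has been deleted. The {\bf type} of a directed edge
$(x,y)$ in a tree of degree at most $d$ is the pair of isomorphism classes
$$\phi=\bigl(B_{r-1}(x\setminus y),\,B_{r-1}(y\setminus x)\bigr)\,.$$
There are at most $t^2$ types. Exchanging the two entries of $\phi$ gives the
{\bf opposite} type $\bphi$, which is the type of $(y,x)$. We allow
$\phi=\bphi$.

Both entries of $\phi$ lie inside $B_r(x)$, so the type of $(x,y)$ is the same
in $B_r(x)$ as in the whole tree. For $\alpha\in\cT$, let $e(\alpha,\phi)$ be
the number of edges of type $\phi$ directed away from the root of $\alpha$ and
incident to it. If $\mu$ is involution-invariant and concentrated on trees,
then taking for $f$ the indicator of the type $\phi$ gives
\begin{equation}\label{balance}
\sum_{\alpha\in\cT}p_\mu(\alpha)\,e(\alpha,\phi)
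=\sum_{\alpha\in\cT}p_\mu(\alpha)\,e(\alpha,\bphi)\,.
\end{equation}
This is the only consequence of involution invariance that we need.

\section{The greedy graph}\label{greedy}
Let $V$ be a finite set. Suppose that each $v\in V$ is given its own copy
$\alpha_v$ of a tree from $\cT$, with root $o_v$. The directed edges $(o_v,y)$
of $\alpha_v$ are called the {\bf stubs} of $v$. Let $m(\phi)$ be the total
number of stubs of type $\phi$.

Begin with no edges on $V$ and with all stubs {\bf free}. Apply the following
rule for as long as possible.
\begin{quote}
Choose two free stubs of opposite types, belonging to vertices $v$ and $w$
whose distance in the current graph is greater than $2r$ (possibly infinite).
Add the edge $vw$. This edge {\bf uses} the two stubs, and they are no longer
free.
\end{quote}
The process stops, since there are finitely many stubs. Let $G$ be the final
graph. Each vertex has at most $d$ stubs, and the rule creates no loop, no
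multiple edge and no cycle of length at most $2r+1$. Hence $G\in\Gd$, and every
ball of radius at most $r$ in $G$ is a tree.

\begin{lemma}\label{free}
At most $d^{2r+2}+|m(\phi)-m(\bphi)|$ stubs of type $\phi$ remain free.
\end{lemma}
\proof
Let $u(\phi)$ be the number of stubs of type $\phi$ that remain free. Stubs are
used in pairs of opposite types, so
$$u(\phi)-u(\bphi)=m(\phi)-m(\bphi)\,.$$
We may assume that some vertex $v$ has a free stub of type $\phi$. Since the
rule no longer applies, every free stub of type $\bphi$ belongs to a vertex of
$B_{2r}(v)$. Therefore $u(\bphi)\leq d\cdot d^{2r+1}$. \qed

\begin{lemma}\label{balls}
Let $0\leq k\leq r$, and suppose that no vertex of $G$ at distance less than
$k$ from $v$ has a free stub. Then there is an isomorphism
$B_k(v)\to B_k(o_v)$ which, if $k\geq1$, maps each edge at $v$ to the stub of
$v$ that it uses.
\end{lemma}
\proof
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq 1$. Both
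balls are trees, and the edges at $v$ are in bijection with the stubs of $v$.
So it suffices to show that the subtrees hanging from corresponding edges are
isomorphic. If the edge $vw$ uses the stubs $(o_v,y)$ and $(o_w,z)$, these
subtrees are $B_{k-1}(w\setminus v)$ and $B_{k-1}(y\setminus o_v)$. For $k=1$
they are single vertices. For $k\geq 2$ we have
$$B_{k-1}(w\setminus v)\;\cong\;B_{k-1}(o_w\setminus z)
\;\cong\;B_{k-1}(y\setminus o_v)\,.$$
Indeed, the induction hypothesis applies to $w$ and $k-1$. It gives an
isomorphism of trees $B_{k-1}(w)\to B_{k-1}(o_w)$ taking $wv$ to $o_wz$, and
deleting these two edges yields the first isomorphism. The second holds because
the two stubs have opposite types and $k-1\leq r-1$. \qed

\section{The proof of Theorem \ref{main}}
{\bf Step 1.} Fix $r,n\geq 1$. Round each of the numbers $np_\mu(\alpha)$,
$\alpha\in\cT$, up or down to an integer $n_\alpha$ in such a way that the sum
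remains $n$. Take $|V|=n$, assign each tree $\alpha$ to exactly $n_\alpha$
vertices, and let $G$ be a greedy graph as in Section \ref{greedy}. By
(\ref{balance}),
$$|m(\phi)-m(\bphi)|=\Bigl|\sum_{\alpha\in\cT}
\bigl(n_\alpha-np_\mu(\alpha)\bigr)
\bigl(e(\alpha,\phi)-e(\alpha,\bphi)\bigr)\Bigr|\leq dt\,.$$

\vskip0.1in
\noindent
{\bf Step 2.} By Lemma \ref{free}, at most $K=t^2(d^{2r+2}+dt)$ stubs remain
free. At most $d^rK$ vertices are at distance less than $r$ from a vertex with
a free stub. By Lemma \ref{balls} with $k=r$, every other vertex $v$ satisfies
$B_r(v)\cong\alpha_v$. Adding the rounding error, we obtain
\begin{equation}\label{error}
\sum_{\alpha\in\urd}|p_G(\alpha)-p_\mu(\alpha)|\leq\frac{C_r}{n}\,,
\end{equation}
where $C_r=t+2d^rK$ depends only on $r$ and $d$.

\vskip0.1in
\noindent
{\bf Step 3.} Choose $r(n)\to\infty$ so slowly that $C_{r(n)}/n\to0$, and let
$G_n$ be the graph constructed for $r(n)$ and $n$. It has $n$ vertices and
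girth greater than $2r(n)+1$. For $k\leq r$ the $k$-ball around a vertex is
determined by its $r$-ball. Hence (\ref{error}) gives
$|p_{G_n}(\beta)-p_\mu(\beta)|\leq C_{r(n)}/n$ for every $\beta\in U^{k,d}$ as
soon as $r(n)\geq k$. So $\mu$ is the local limit of
$\{G_n\}_{n=1}^\infty$. \qed

\end{document}
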